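\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\gO}{\Omega}
\newcommand{\gD}{\Delta}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Cooperative elliptic systems at Morse index $N$]
{Symmetry and loss of symmetry for cooperative elliptic systems at Morse index $N$}
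\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear cooperative elliptic systems with convex derivative in a ball or an annulus of $\R^N$. Solutions of Morse index at most $N-1$ are known to be foliated Schwarz symmetric, and the same was conjectured for index $N$. We prove the symmetry at index $N$, in every dimension, for a class of Hamiltonian systems containing the Lane--Emden system and for gradient systems whose Jacobian is convex as a quadratic form. We also show that the conjecture in general is false. It fails in every ball and annulus of $\R^2$ and $\R^3$, and in the plane a solution of index two may have no symmetry at all.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

This paper is about classical solutions $U=(u_1,\dots,u_m)\in C^2(\overline\gO;\R^m)$ of the Dirichlet problem
\be\label{prob}
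\begin{cases}-\gD U=F(|x|,U)&\text{in }\gO\\ U=0&\text{on }\de\gO.\end{cases}
\ee
Here $\gO\subset\R^N$ is a ball or an annulus centered at the origin, $m,N\ge2$, and $F=(f_1,\dots,f_m)\in C^1([0,+\infty)\times\R^m;\R^m)$. We write $J_F(r,S)$ for the Jacobian matrix of $F$ with respect to $S\in\R^m$.

Moving planes give the radial symmetry of positive solutions in a ball, when the system is cooperative and $F$ is nonincreasing in $|x|$ (\cite{GNN}, \cite{T}). Outside this setting nonradial solutions occur. For a single equation, Pacella \cite{P} and Pacella and Weth \cite{PW} showed that an axial symmetry survives if the nonlinearity or its derivative is convex and the Morse index does not exceed $N$ (see also \cite{GPW}). The following notions are needed to describe what is known for systems. Inequalities between vectors are meant componentwise.

\begin{definition}
$U$ is \emph{foliated Schwarz symmetric} if, for some unit vector $p$, it is a function of $r=|x|$ and $\theta=\arccos(p\cdot x/|x|)$ alone, and all its components are nonincreasing in $\theta$.
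\end{definition}

\begin{definition}
The \emph{Morse index} $\mu(U)$ is the largest dimension of a subspace of $C^1_c(\gO;\R^m)$ on which
$$Q_U(\Psi)=\int_\gO\left[|\nabla\Psi|^2-J_F(|x|,U)\Psi\cdot\Psi\right]dx$$
is negative definite.
\end{definition}

\begin{definition}
A bounded matrix function $A=(a_{ij})$ on a domain $D$ is \emph{fully coupled} if $a_{ij}\ge0$ for $i\ne j$ and, for each nonempty proper subset $I$ of $\{1,\dots,m\}$, some $a_{ij}$ with $i\in I$, $j\notin I$ is positive on a set of positive measure. The system \eqref{prob} is \emph{fully coupled along $U$} if $\frac{\de f_i}{\de u_j}(|x|,S)\ge0$ for all $i\ne j$, $x\in\gO$, $S\in\R^m$, and $J_F(|x|,U(x))$ is fully coupled in $\gO$.
\end{definition}

When each $f_i$ is convex, Damascelli and Pacella \cite{DP1}, \cite{DP2} extended the scalar result to fully coupled systems with the same bound $\mu(U)\le N$. For convex derivatives, Damascelli, Gladiali and Pacella obtained the following.

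\begin{theorem}[\cite{DGP}]\label{old}
Let $U$ be a solution of \eqref{prob} with $\mu(U)\le N-1$. Suppose that
\begin{itemize}
\item[i)] the system is fully coupled along $U$;
\item[ii)] every $\frac{\de f_i}{\de u_j}(|x|,S)$ is convex in $S$, for all $x\in\gO$.
\end{itemize}
Then $U$ is foliated Schwarz symmetric, and it is either radial or strictly decreasing in $\theta$.
\end{theorem}

The case $\mu(U)=N$ is left open in \cite[Remark 1.2]{DGP}. The same loss of one unit appears in the later extensions to unbounded domains \cite{DGP2} and to cylindrical domains \cite{DP2}, and in the introduction of \cite{DP2} it is conjectured that the symmetry holds in the missing case too. This case matters: for the Lane--Emden system with different exponents $p,q\ge2$, \emph{every} nonradial solution has index at least $N$ (see Section 5).

We shall see that the answer depends on the structure of the system. For $e\in S^{N-1}$ put $\gO(e)=\{x\in\gO:x\cdot e>0\}$, and let $\Lambda>0$ be the first Dirichlet eigenvalue of $-\gD$ in $\gO(e)$. We single out two classes, of gradient and of Hamiltonian type:
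\begin{itemize}
\item[(Gr)] $J_F$ is symmetric;
\item[(Ha)] $m=2$, $\frac{\de f_1}{\de u_1}\equiv\frac{\de f_2}{\de u_2}$, and $\frac{\de f_1}{\de u_1}(|x|,U(x))<\Lambda$ in $\gO$.
\end{itemize}
Every system $-\gD u_1=f_1(|x|,u_2)$, $-\gD u_2=f_2(|x|,u_1)$ satisfies (Ha).

\begin{theorem}\label{main}
Let $N\ge2$, let $U$ be a solution of \eqref{prob}, and let the system be fully coupled along $U$. Suppose that
\be\label{conv}
S\mapsto J_F(|x|,S)\,\xi\cdot\xi\quad\text{is convex}
\ee
for all $x\in\gO$ and all vectors $\xi\ge0$, and that one of the following holds:
\begin{itemize}
\item[a)] $\mu(U)\le N-1$;
\item[b)] $\mu(U)\le N$ and {\rm(Ha)} is satisfied;
\item[c)] $\mu(U)\le N$, {\rm(Gr)} is satisfied, and \eqref{conv} holds for all $\xi\in\R^m$.
\end{itemize}
Then $U$ is foliated Schwarz symmetric, and it is either radial or strictly decreasing in $\theta$.
\end{theorem}

Hypothesis ii) of Theorem \ref{old} implies \eqref{conv} for $\xi\ge0$, so a) contains that theorem; its proof is essentially the one in \cite{DGP}. The new cases are b) and c), and there $N$ cannot be replaced by $N+1$. They rest on the next result, which requires no convexity.

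\begin{theorem}\label{onesym}
Let $U$ be a solution of \eqref{prob} with $\mu(U)\le N$. Suppose that the system is fully coupled along $U$ and satisfies {\rm(Gr)} or {\rm(Ha)}. If $U$ is symmetric with respect to one hyperplane through the origin, then the conclusion of Theorem \ref{main} holds.
\end{theorem}

For general systems the conjecture is false.

\begin{theorem}\label{counter}
Let $\gO$ be any ball or annulus in $\R^N$. In each of the following cases there are a $C^\infty$ nonlinearity $F$ and a solution $U\in C^\infty(\overline\gO;\R^m)$ of \eqref{prob}, satisfying i) and ii) of Theorem \ref{old}, with $\mu(U)=N$ and the properties listed.
\begin{itemize}
\item[a)] $N\in\{2,3\}$, $m=2$, $F=(\frac{\de H}{\de u_2},\frac{\de H}{\de u_1})$ for a scalar function $H$, and $U$ is not foliated Schwarz symmetric.
\item[b)] $N=2$, $m=3$, and no element of $O(2)$ other than the identity leaves $U$ invariant.
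\end{itemize}
\end{theorem}

\begin{remark}
Thus the bound $N-1$ in Theorem \ref{old} is optimal for $N=2,3$, and the inequality in (Ha) cannot be dropped. Two questions are not decided here. One is whether Theorem \ref{old} extends to index $N$ for general systems when $N\ge4$. The other is whether it does so for gradient systems under ii) alone; by Theorem \ref{onesym} a counterexample of this kind could have no hyperplane of symmetry.
\end{remark}

As in \cite{PW}, we apply the Borsuk--Ulam theorem to combinations of the positive and negative parts of the difference between $U$ and its reflections. When $J_F$ is not symmetric the quadratic form need not be nonpositive on such combinations. For Hamiltonian systems we repair this by first applying a suitable Green operator. Theorem \ref{onesym} is obtained by counting the negative directions produced by the angular derivatives of $U$. The counterexamples use the fact that a strong coupling acting in only one direction can \emph{lower} the Morse index.

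Section 2 contains the linear theory, and Section 3 the proofs of Theorems \ref{main} and \ref{onesym}. Theorem \ref{counter} is proved in Section 4, and Section 5 gives some applications.

\section{\textbf{Preliminaries on linear systems}}

In this section $D$ is $\gO$ or a cap $\gO(e)$, and $A$ is a fully coupled matrix in $D$. We write $(\cdot,\cdot)$ for the $L^2$ scalar product and set
$$Q_A(\Psi)=\int_D\left[|\nabla\Psi|^2-A\Psi\cdot\Psi\right]dx,\qquad
\cK_A=\{V\in H^1_0(D;\R^m):-\gD V=AV\}.$$
Elements of $\cK_A$ are of class $C^1$ in $D$. We say that $V=V^+-V^-$ \emph{changes sign} if neither $V^+$ nor $V^-$ vanishes identically. The eigenvalues and eigenfunctions of $Q_A$ are, by definition, those of $-\gD-\frac12(A+A^t)$ with Dirichlet conditions.

We use the following known facts. For i) and ii) see \cite[Section 2]{DP2}, and for iii) see \cite{A}.

\begin{proposition}\label{known}
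\begin{itemize}
\item[i)] If $V\in\cK_A$ and $V\ge0$, then $V\equiv0$ or $V>0$ in $D$.
\item[ii)] The first eigenvalue of $Q_A$ is simple and has a positive eigenfunction. Every minimizer of $Q_A(\Psi)/(\Psi,\Psi)$ is a multiple of this eigenfunction.
\item[iii)] If a vector function $\Psi\in H^2_{loc}$ satisfies $|\gD\Psi|\le C|\Psi|$ in a connected open set and vanishes on a nonempty open subset, then $\Psi\equiv0$.
\end{itemize}
\end{proposition}

Testing the system for $V\in\cK_A$ with $V^\pm$ gives
\be\label{parts}
Q_A(V^\pm)=-\int_DAV^\mp\cdot V^\pm\,dx\le0 .
\ee
By the Poincar\'e inequality there is then $\delta>0$, depending only on $N$ and a bound for $|A|$, such that
\be\label{small}
V\in\cK_A,\quad V\ge0\text{ outside a set of measure}<\delta\quad\Longrightarrow\quad V\ge0 .
\ee

\begin{lemma}\label{simple}
If $\cK_A$ contains a positive function $Y$, then $\cK_A=\R Y$.
\end{lemma}

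\begin{proof}
Let $V\in\cK_A$, and fix a compact set $D'\subset D$ with $|D\setminus D'|<\delta$. By \eqref{small}, $tY-V\ge0$ in $D$ as soon as this holds in $D'$, and so for large $t$. Let $t_0\in\R$ be the least such $t$. If $t_0Y-V\not\equiv0$, it is positive, and the inequality persists in $D'$ for some $t<t_0$. This is impossible, so $V=t_0Y$.
\end{proof}

Now let $D=\gO(e)$. We say that $A$ is of type (Gr) if it is symmetric, and we then let $\cT_A$ be the identity. We say that $A$ is of type (Ha) if
$$A=\begin{pmatrix}d&a\\ b&d\end{pmatrix},\qquad d<\Lambda\ \text{ in }D .$$
In this case $-\gD-d$ has positive first Dirichlet eigenvalue. Its inverse $K$ is selfadjoint and positive definite in $L^2(D)$, and maps nontrivial nonnegative functions to positive ones. We then define
$$\cT_AY=(\psi,\psi),\qquad\psi=K(ay_2+by_1),\qquad Y=(y_1,y_2).$$
In both cases $\cT_A$ preserves nonnegativity.

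\begin{lemma}\label{key}
Let $A$ be of type {\rm(Gr)} or {\rm(Ha)}, and let $W\in\cK_A$ change sign. Then $W^+\notin\cK_A$, the map $\cT_A$ is injective on $\cK_A\oplus\R W^+$, and
$$Q_A(\cT_AY)\le0\qquad\text{for all }Y\in\cK_A\oplus\R W^+ .$$
\end{lemma}

\begin{proof}
If $W^+\in\cK_A$ then $W^+>0$, so $W^-\equiv0$, which is excluded. Let $Y=Z+tW^+$ with $Z\in\cK_A$. If $A$ is symmetric, then $Q_A(Y)=t^2Q_A(W^+)\le0$ by \eqref{parts}.

Let $A$ be of type (Ha), and consider the symmetric bilinear form
$$\cD(Y,Y')=(ay_2,K(by_1'))+(ay_2',K(by_1))-\int_D(ay_2y_2'+by_1y_1')\,dx .$$
Every $Z\in\cK_A$ satisfies $z_1=K(az_2)$ and $z_2=K(bz_1)$, so $\cD(\cdot,Z)=0$. Using this for $Z$ and for $W$ we get
$$\cD(Y,Y)=t^2\cD(W^+,W^-)=t^2\left[(aw_2^+,K(bw_1^-))+(aw_2^-,K(bw_1^+))\right].$$
None of the four functions $aw_2^\pm$, $bw_1^\pm$ vanishes identically. For instance, $aw_2^-\equiv0$ would give $w_1=K(aw_2)\ge0$ and then $w_2=K(bw_1)\ge0$. Hence the bracket is positive.

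Put $h=ay_2$, $k=by_1$, $\psi=K(h+k)$ and $E=(h+k,\psi)$. Since $(h-k,K(h-k))\ge0$, we have $E\ge4(h,Kk)$. Moreover $a\psi^2\ge4h\psi-4ay_2^2$ and $b\psi^2\ge4k\psi-4by_1^2$. Therefore
\begin{align*}
Q_A(\cT_AY)&=2E-\int_D(a+b)\psi^2\,dx\\
&\le-2E+4\int_D(ay_2^2+by_1^2)\,dx\le-4\,\cD(Y,Y)\le0 .
\end{align*}
If $\cT_AY=0$, this forces $t=0$. Then $z_1+z_2=\psi=0$, so $(-\gD-d+a)z_1=0$, and $Z=0$.
\end{proof}

\begin{remark}
The form $\cD$ comes from the dual variational method for Hamiltonian systems, which is used in \cite{BMRT} to prove the symmetry of least energy nodal solutions. The comparison of $\cD$ with $Q_A$ is akin to the arithmetic--geometric mean inequality for singular values of \cite{BK}.
\end{remark}

\section{\textbf{Proof of the symmetry results}}

Throughout this section the system is fully coupled along $U$, and $J(x)=J_F(|x|,U(x))$. Let $\Phi_1>0,\Phi_2,\dots$ be orthonormal eigenfunctions of $Q_U$ in $\gO$, in order of increasing eigenvalue. Let $\cN$ be the span of those with negative eigenvalue, so that $\dim\cN=\mu(U)$.

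\subsection{Preliminary results}
Let $\sigma_e$ be the reflection in the hyperplane $T(e)=e^\perp$. Put $W^e=U-U\circ\sigma_e$ and
$$A^e=\int_0^1J_F\big(|x|,tU+(1-t)\,U\circ\sigma_e\big)\,dt,\qquad J^e=\tfrac12(J+J\circ\sigma_e).$$
Both matrices are even with respect to $T(e)$. Their off-diagonal entries are nonnegative, and positive wherever those of $J$ are. Hence they are fully coupled in $\gO(e)$, which is the domain understood in $Q_{A^e}$, $Q_{J^e}$ and $\cK_{A^e}$. We have $W^e\in\cK_{A^e}$. If $\widetilde\Psi$ is the even or the odd extension of $\Psi\in H^1_0(\gO(e);\R^m)$, then
\be\label{ext}
Q_U(\widetilde\Psi)=2\,Q_{J^e}(\Psi).
\ee
Finally, for each $\xi$ for which \eqref{conv} holds,
\be\label{comp}
A^e(x)\,\xi\cdot\xi\le J^e(x)\,\xi\cdot\xi .
\ee

Suppose that $W^e\equiv0$, so that $A^e=J^e=J$. For $\omega\perp e$ the angular derivative
$$Z_\omega=(x\cdot e)\,\de_\omega U-(x\cdot\omega)\,\de_eU$$
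solves the linearized system, is odd with respect to $T(e)$, and vanishes on $\de\gO$. So $Z_\omega\in\cK_{A^e}$. Let
\be\label{defE}
E=\R e\oplus\{\omega\perp e:Z_\omega\equiv0\}.
\ee
The reflection $\sigma_e$ and the rotations in the planes of $E$ containing $e$ generate the group $O(E)$ of orthogonal maps fixing $E^\perp$ pointwise. Hence $U$ is $O(E)$-invariant.

The next two lemmas are versions of criteria in \cite{PW}, \cite{DP1} and \cite{DGP}; the second is the rotating plane method.

\begin{lemma}\label{crit1}
If $W^e\equiv0$ and no $Z_\omega$ changes sign in $\gO(e)$, then the conclusion of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
If $E=\R^N$, then $U$ is radial. Otherwise some $Z_\omega$ is positive, and by Lemma \ref{simple} we have $E=p^\perp$ for a unit vector $p\perp e$ with $Z_p>0$ in $\gO(e)$. So $U$ depends only on $r$ and $\theta$. At $x=r(\cos\theta\,p+\sin\theta\,e)$, $0<\theta<\pi$, we have $\de_\theta U=-Z_p<0$.
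\end{proof}

\begin{lemma}\label{crit2}
If for some $e$ the function $W^e$ is nontrivial and does not change sign in $\gO(e)$, then the conclusion of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
By Proposition \ref{known} i) and \eqref{small}, the set $\mathcal P=\{e:W^e>0\text{ in }\gO(e)\}$ is nonempty and open. It is disjoint from $-\mathcal P$, so there are $e_k\in\mathcal P$ converging to some $e'\notin\mathcal P$. Then $W^{e'}\ge0$ in $\gO(e')$, and so $W^{e'}\equiv0$. By elliptic estimates a subsequence of $W^{e_k}/\|W^{e_k}\|_\infty$ converges in $C^1(\overline\gO)$ to a nontrivial solution of $-\gD Y=JY$, which is odd with respect to $T(e')$ and nonnegative in $\gO(e')$. Thus $Y>0$ there, and $\cK_{A^{e'}}=\R Y$ by Lemma \ref{simple}. Now apply Lemma \ref{crit1} to $e'$.
\end{proof}

\begin{lemma}\label{even}
Let $\Psi$ be the even extension of a function in $H^1_0(\gO(e);\R^m)$. If $Q_U(\Psi)\le0$ and $\Psi\perp\cN$, then $\Psi\equiv0$.
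\end{lemma}

\begin{proof}
The hypotheses imply $-\gD\Psi=\frac12(J+J^t)\Psi$ in $\gO$. So $\Psi\in C^1(\gO)$ and, being even and zero on $T(e)$, it has zero gradient there. The function equal to $\Psi$ in $\gO(e)$ and to $0$ elsewhere therefore solves the same system. It vanishes by Proposition \ref{known} iii).
\end{proof}

\subsection{Proof of Theorems \ref{onesym} and \ref{main}}
The first proof compares Dirichlet and Neumann conditions on a hyperplane of symmetry, a device familiar from index estimates for minimal surfaces \cite{MR}.

\begin{proof}[Proof of Theorem \ref{onesym}]
Let $W^e\equiv0$. By Lemma \ref{crit1} it suffices to show that $\mu(U)\ge N+1$ if some $W=Z_{\omega_0}$ changes sign in $\gO(e)$.

Let $e_1=e,e_2,\dots,e_l$ be an orthonormal basis of the space \eqref{defE}, and let $k=N-l\ge1$. The $Z_\omega$ form the $k$-dimensional space $\mathcal Z=\{Z_\omega:\omega\in E^\perp\}$, whose elements are even under $\sigma_{e_2},\dots,\sigma_{e_l}$. The commuting reflections $\sigma_{e_1},\dots,\sigma_{e_l}$ preserve $J$, and hence $\cN$. Let $\cN_0\subset\cN$ consist of the functions even under all of them. For $1\le i\le l$ let $\cN_i\subset\cN$ consist of those odd under $\sigma_{e_i}$ and even under the others. These subspaces are mutually orthogonal.

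By Lemma \ref{key} the space $\mathcal V=\cT_{A^e}(\mathcal Z\oplus\R W^+)$ has dimension $k+1$, and $Q_{J^e}=Q_{A^e}\le0$ on it. The operator $\cT_{A^e}$ commutes with $\sigma_{e_2},\dots,\sigma_{e_l}$. So the orthogonal projection onto $\cN$ maps the even extensions of the elements of $\mathcal V$ into $\cN_0$. It does so injectively, by \eqref{ext} and Lemma \ref{even}. Hence $\dim\cN_0\ge k+1$.

Since $\dim\mathcal V\ge2$ and the first eigenvalue of $Q_{J^e}$ is simple, this eigenvalue is negative. By $O(E)$-invariance the same holds in each $\gO(e_i)$. The first eigenfunction in $\gO(e_i)$ is even under $\sigma_{e_j}$ for $j\ne i$, and $Q_U$ is negative on its odd extension. Hence $\cN_i\ne\{0\}$ for $1\le i\le l$, and
$$\mu(U)\ge(k+1)+l=N+1 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functions of $e$ defined below are continuous with values in $L^2(\gO;\R^m)$. This is seen by rotating nearby caps onto a fixed one, where the coefficients then vary continuously in the uniform norm.

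\emph{Case a).} Let $\Phi^e$ be the odd extension of the positive normalized first eigenfunction of $Q_{J^e}$. Since $\Phi^{-e}=-\Phi^e$ and $\dim\cN\le N-1$, the Borsuk--Ulam theorem gives $e$ with $\Phi^e\perp\cN$. Then $Q_{J^e}\ge0$ by \eqref{ext}. For $V\in\cK_{A^e}$, \eqref{comp} and \eqref{parts} give $Q_{J^e}(V^+)\le Q_{A^e}(V^+)\le0$. So $V^+$ is zero or a first eigenfunction, and in the latter case it is positive. Thus no element of $\cK_{A^e}$ changes sign, and Lemma \ref{crit1} or Lemma \ref{crit2} applies.

\emph{Cases b) and c).} By Theorem \ref{onesym} and Lemma \ref{crit2} it is enough to find $e$ such that $W^e$ does not change sign in $\gO(e)$. Suppose that there is none.

In case c), $A^e$ is of type (Gr). In case b) it is of type (Ha), by \eqref{comp} with $\xi=(1,0)$. In both cases
\be\label{range}
Q_{J^e}(\cT_{A^e}Y)\le Q_{A^e}(\cT_{A^e}Y)\qquad\text{for all }Y\in H^1_0(\gO(e);\R^m).
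\ee
Indeed in case c) \eqref{comp} holds for all $\xi$, while in case b) only $\xi=(1,1)$ is needed.

Let $P^e_\pm$ be the even extension of $\cT_{A^e}\big((W^e)^\pm|_{\gO(e)}\big)$. The functions $P^e_+$ and $P^e_-$ are nonnegative. By Lemma \ref{key}, \eqref{range} and \eqref{ext}, they are linearly independent and $Q_U\le0$ on their span. Since $W^{-e}=W^e$ is odd with respect to $T(e)$, we have $P^{-e}_\pm=P^e_\mp$. Therefore
$$\Psi^e=(P^e_-,\Phi_1)\,P^e_+-(P^e_+,\Phi_1)\,P^e_-$$
is nonzero, orthogonal to $\Phi_1$, and odd as a function of $e$. By the Borsuk--Ulam theorem, for some $e$ it is also orthogonal to $\Phi_2,\dots,\Phi_N$, and hence to $\cN$. This contradicts Lemma \ref{even}.
\end{proof}

\section{\textbf{The counterexamples}}

In this section $N\in\{2,3\}$ and $\Sp=S^{N-1}$. A function on $\Sp$ is \emph{zonal} if it depends only on the last coordinate $z$. We construct the examples on $\Sp$ and transfer them to $\gO$.

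\subsection{From the sphere to the domain}
Call $G\in C^\infty(\R^m;\R^m)$ \emph{admissible} if its second derivatives are bounded, the entries of $J_G$ are convex, and the off-diagonal entries are nonnegative. Call it \emph{strictly admissible} if moreover, at every point, the off-diagonal entries are positive and all entries have positive definite Hessian. Strict admissibility is preserved by $C^3$-small perturbations supported in a fixed compact set.

\begin{proposition}\label{transfer}
Let $G$ be admissible and let $V$ be a smooth solution of $-\gD_\Sp V=G(V)$ such that the $(N+1)$-th eigenvalue of
$$q_V(\Psi)=\int_\Sp\left[|\nabla\Psi|^2-J_G(V)\Psi\cdot\Psi\right]$$
is positive. Assume that either
\begin{itemize}
\item[1)] $V$ is zonal and $-\gD_\Sp\Psi=J_G(V)\Psi$ has no zonal solution $\Psi\ne0$, or
\item[2)] $G$ is strictly admissible and $V:\Sp\to\R^m$ is an embedding.
\end{itemize}
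Then there are an annulus $\Sigma\subset\gO$ and smooth solutions $U_j$ of \eqref{prob}, for smooth nonlinearities
$$F_j(r,S)=\beta_j(r)S+\chi_j(r)r^{-2}G_j(S),$$
such that $\mu(U_j)\le N$ and $U_j\to V(x/|x|)$ in $L^3(\Sigma)$. Here $\chi_j\in C_c^\infty(\Sigma)$ is radial, $0\le\chi_j\le1$, and $\chi_j\to1$ pointwise in $\Sigma$. In case 1) $G_j=G$, and in case 2) $G_j$ is strictly admissible.
\end{proposition}

\begin{proof}
\emph{Step 1: a Neumann problem.} Let $\Sigma=\{r_0<|x|<r_1\}$ have closure in $\gO\setminus\{0\}$. Take it so thin that the first nonzero Neumann eigenvalue of $-(r^{N-1}\rho')'=\nu r^{N-3}\rho$ on $(r_0,r_1)$ exceeds $\max|J_G(V)|$. The function $V(x/|x|)$, still denoted by $V$, solves $-\gD V=r^{-2}G(V)$ in $\Sigma$ with Neumann conditions. Expanding in the eigenfunctions $\rho$ we obtain two facts. First, the form
\be\label{neu}
\int_\Sigma\left[|\nabla\Psi|^2-r^{-2}J_G(V)\Psi\cdot\Psi\right]dx
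\ee
is coercive on a closed subspace of $H^1(\Sigma;\R^m)$ of codimension $N$. Second, the Neumann solutions of $-\gD\Psi=r^{-2}J_G(V)\Psi$, and those of the transposed system, do not depend on $r$.

\emph{Step 2: approximation by Dirichlet problems.} Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\gD$ in $\gO$. Choose radial $\eta_j\in C_c^\infty(\gO\setminus\{0\})$ with $0\le\eta_j\le1$, $\eta_j=1$ on $\Sigma$, and $\eta_j\to0$ outside $\overline\Sigma$. Put
$$R_j=\eta_j+(1-\eta_j)\varphi_1/j,\qquad\beta_j=-\gD R_j/R_j .$$
The function $\beta_j$ is smooth, radial, and constant outside the support of $\eta_j$. For $u,v\in H^1_0(\gO)$, integration by parts and density give
$$E_j(u,v):=\int_\gO(\nabla u\cdot\nabla v-\beta_juv)=\int_\gO R_j^2\,\nabla\frac u{R_j}\cdot\nabla\frac v{R_j}.$$
In particular
\be\label{lower}
E_j(u,u)\ge\int_\Sigma|\nabla u|^2 ,
\ee
and the operator $-\gD-\beta_j+1_\Sigma$ has positive first Dirichlet eigenvalue. For $f\in L^{3/2}(\Sigma)$ let $\cG_jf$ be the restriction to $\Sigma$ of the solution $u\in H^1_0(\gO)$ of $(-\gD-\beta_j+1_\Sigma)u=1_\Sigma f$. Let $\cG f$ be the Neumann solution of $(-\gD+1)u=f$ in $\Sigma$. Fix $\chi_j$ as in the statement. We claim that
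\be\label{norm}
\cG_j\to\cG,\qquad\cG_j\chi_j\to\cG\qquad\text{in norm from $L^{3/2}(\Sigma)$ to $L^3(\Sigma)$.}
\ee

Let $f_j\rightharpoonup f$, and let $u_j$ be the corresponding solutions. By \eqref{lower}, both $\|u_j\|_{H^1(\Sigma)}$ and $E_j(u_j,u_j)$ are bounded. Testing with $R_jh$, where $h\in C^1(\overline\gO)$, gives
$$\Big|\int_\Sigma(\nabla u_j\cdot\nabla h+u_jh-f_jh)\Big|\le E_j(u_j,u_j)^{1/2}\,\|R_j\nabla h\|_{L^2(\gO\setminus\Sigma)}\to0 .$$
So $u_j\to\cG f$ weakly in $H^1(\Sigma)$ and strongly in $L^3(\Sigma)$. Since also $\chi_jf_j\rightharpoonup f$, and $\cG$ is compact, \eqref{norm} follows.

\emph{Step 3: the solutions.} In case 1) let $X$ be the space of functions of $|x|$ and $x_N$ in $L^3(\Sigma;\R^m)$, and put $d=0$, $G_t=G$. In case 2) let $X=L^3(\Sigma;\R^m)$, and let $\Psi^1,\dots,\Psi^d$ be a basis of solutions of the transposed system in Step 1. As $V$ is an embedding, there are $G^k\in C_c^\infty(\R^m;\R^m)$ with $G^k(V)=\Psi^k$; put $G_t=G+\sum_kt_kG^k$. Define maps from $X\times\R^d$ to $X$ by
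\begin{align*}
\cF_j(U,t)&=U-\cG_j\big(U+\chi_jr^{-2}G_t(U)\big),\\
\cF(U,t)&=U-\cG\big(U+r^{-2}G_t(U)\big).
\end{align*}
They are of class $C^1$ because $D^2G$ is bounded, and by \eqref{norm} $\cF_j\to\cF$ in $C^1$ on bounded sets. We have $\cF(V,0)=0$. By Step 1 and the Fredholm alternative, $\cF'(V,0)$ is onto and has finite dimensional kernel, so it has a bounded right inverse. The contraction principle gives, for large $j$, zeros $(U_j,t^j)\to(V,0)$ of $\cF_j$.

Put $G_j=G_{t^j}$. By the definition of $\cG_j$, $U_j$ extends to a solution of \eqref{prob} with $F=F_j$, which is smooth by elliptic regularity. By \eqref{lower},
$$Q_{U_j}(\Psi)\ge\int_\Sigma\left[|\nabla\Psi|^2-\chi_jr^{-2}J_{G_j}(U_j)\Psi\cdot\Psi\right]dx .$$
Since $\chi_jJ_{G_j}(U_j)\to J_G(V)$ in $L^3(\Sigma)$, the forms on the right converge in norm on $H^1(\Sigma;\R^m)$ to \eqref{neu}. Hence $\mu(U_j)\le N$ for large $j$.
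\end{proof}

\subsection{An explicit scalar solution}
Let $n=N-1\in\{1,2\}$ and set
$$w=\frac1{4-2\sqrt2\,z},\qquad\phi=w^2,\qquad g(s)=48s^2-8(6-n)s^{3/2}+(6-2n)s .$$
The range of $w$ is $[\frac{2-\sqrt2}4,\frac{2+\sqrt2}4]\subset(\frac17,1)$. Let $I$ be the range of $\phi$. Note that $g'''>0$ on $(0,\infty)$.

\begin{lemma}\label{seed}
We have $-\gD_\Sp\phi=g(\phi)$. Moreover there are an interior value $w_0>\frac12$ of $w$, and a smooth function $\alpha$ with $\alpha>0$ and $\alpha''>0$ on $I$, such that the operators $L_\pm=-\gD_\Sp-g'(\phi)\pm\alpha(\phi)$ satisfy:
\begin{itemize}
\item[i)] the first eigenvalue of $L_+$ is positive;
\item[ii)] the form of $L_-$ is coercive on the functions in $H^1(\Sp)$ vanishing on $\{w=w_0\}$;
\item[iii)] the $(N+1)$-th eigenvalue of $L_-$ is positive.
\end{itemize}
\end{lemma}

\begin{proof}
From $w_z=2\sqrt2\,w^2$, $zw_z=w(4w-1)$ and $8(1-z^2)w^2=-8w^2+8w-1$ we get $-\gD_\Sp w^\sigma=M_\sigma w^\sigma$, where
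$$M_\sigma=\sigma(\sigma+1)(8w^2-8w+1)+n\sigma(4w-1).$$
For $\sigma=2$ this is the equation for $\phi$.

Properties i)--iii) are stable under uniformly small changes of $\alpha$. So it suffices to prove them for the nonnegative convex function
$$\alpha(s)=\big(g'(s)-g(s)/s\big)^+=\big(48s-4(6-n)\sqrt s\big)^+ .$$
With this choice $L_+\phi\ge0$, with strict inequality where $w<\frac13$. This gives i). Also $g'(\phi)+\alpha(\phi)=\max(B_1,B_2)$, where
$$B_1=96w^2-12(6-n)w+6-2n,\qquad B_2=144w^2-16(6-n)w+6-2n .$$

To prove ii), write
$$M_4-M_3=64w^2-(64-4n)w+8-n=64(w-w_0)(w-w_1).$$
Here $w_0=\frac34$, $w_1=\frac18$ if $n=2$, and $w_0=\frac{15+\sqrt{113}}{32}$, $w_1=\frac{15-\sqrt{113}}{32}$ if $n=1$. The function $\psi=w^3(w-w_0)$ satisfies $-\gD_\Sp\psi=B_0\psi$ with $B_0=M_3+64w(w-w_1)$, and
\begin{align*}
B_0-B_1&=64w^2-(24+64w_1)w+6-n,\\
B_0-B_2&=16w^2-(4n+64w_1)w+6-n .
\end{align*}
For $n=2$ these equal $4(4w-1)^2$ and $4(2w-1)^2$. For $n=1$ we have $64w_1<9$, so they exceed $64w^2-33w+5$ and $16w^2-13w+5$, which have negative discriminant. Thus $B_0>\max(B_1,B_2)$ almost everywhere. In each of the caps $\{w>w_0\}$ and $\{w<w_0\}$, $\psi$ has one sign, so the first Dirichlet eigenvalue of $-\gD_\Sp-B_0$ is zero. That of $L_-$ is therefore positive, which is ii).

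If $n=1$ the set $\{w=w_0\}$ consists of two points, and iii) follows from ii). If $n=2$ we expand in Fourier series in the longitude. By ii), each of the three modes of frequency $0$ or $1$ carries at most one nonpositive eigenvalue. It remains to see that $L_-$ is positive at frequency $2$, and hence at all higher ones. The function $h=x_1x_2w^{7/2}$ satisfies $-\gD_\Sp h=B_3h$ with
$$B_3=\tfrac{63}4(8w^2-8w+1)+21(4w-1)+6=126w^2-42w+\tfrac34 .$$
Both $B_3-B_1=30w^2+6w-\frac54$ and $B_3-B_2=-18w^2+22w-\frac54$ are positive on $[\frac17,1]$. Since $h>0$ in the lune $\{x_1,x_2>0\}$ and vanishes on its boundary, the first Dirichlet eigenvalue of $L_-$ in the lune is positive, as required.
\end{proof}

\subsection{Proof of Theorem \ref{counter} a)}
On $\R^2$ we use the coordinates $s=\frac12(v_1-v_2)$, $t=\frac12(v_1+v_2)$, and we let $\Xi$ be the segment $\{t=0,\ s\in I\}$. For $0<\eps<\frac12$ put $a=g'+2\eps\alpha$ and, near $\Xi$,
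$$H^0=-2\int_0^sg+t^2a(s)+Mt^4 .$$
Subscripts denote derivatives in $v_1,v_2$. On $\Xi$ we have $H^0_2=g(s)$ and $H^0_1=-g(s)$. Moreover
\begin{align*}
H^0_{11},\ H^0_{22}&=\eps\alpha\pm ta'+\tfrac14t^2a''+3Mt^2,\\
H^0_{12}&=g'+\eps\alpha-\tfrac14t^2a''+3Mt^2 .
\end{align*}
Since $\alpha''>0$ and $g'''>0$, for large $M$ these three functions have positive definite Hessians in a neighbourhood $\mathcal O$ of $\Xi$. We may also assume that $H^0_{11},H^0_{22}>0$ in $\mathcal O$.

We extend $H^0$ to the plane. For each vector $\ell>0$ not parallel to $(1,1)$, let $\vartheta_\ell\in C^\infty(\R)$ vanish on the interval $\ell\cdot\Xi$ and have positive, integrable fourth derivative outside it. The second derivatives of $\vartheta_\ell(\ell\cdot v)$ are nonnegative and convex, and the third derivatives are bounded. Let $\eta\in C_c^\infty(\mathcal O)$ equal $1$ in an open neighbourhood $\mathcal O'$ of $\Xi$.

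Each $v\notin\Xi$ satisfies $\ell\cdot v\notin\ell\cdot\Xi$ for a nonempty open set of such $\ell$: any $\ell$ will do if $t=0$, and any $\ell$ close to $(1,1)$ if $t\ne0$. So we can choose finitely many $\ell$ such that, at each point of the compact set $\operatorname{supp}\eta\setminus\mathcal O'$, this holds for two independent ones. On this set the second derivatives of $\sum_\ell\vartheta_\ell(\ell\cdot v)$ are then positive and have positive definite Hessians. For large $M'$ the function
$$H=\eta H^0+M'\sum_\ell\vartheta_\ell(\ell\cdot v)$$
therefore has convex second derivatives and satisfies $H_{11},H_{22}\ge0$ in $\R^2$. It has bounded third derivatives and agrees with $H^0$ to all orders on $\Xi$.

Now let $\kappa=2/\eps$ and $\widetilde H(u_1,u_2)=\kappa H(u_1/\kappa,u_2)$. The map $G=(\de_2\widetilde H,\de_1\widetilde H)$ is admissible, $V=(\kappa\phi,-\phi)$ solves $-\gD_\Sp V=G(V)$, and
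$$J_G(V)=\begin{pmatrix}g'+\eps\alpha&2\alpha\\[2pt] \frac12\eps^2\alpha&g'+\eps\alpha\end{pmatrix},$$
with $g'$ and $\alpha$ evaluated at $\phi$. The symmetric part of this matrix has eigenvectors $(1,\pm1)$ and eigenvalues $g'\pm(1\pm\frac\eps2)^2\alpha$. So as $\eps\to0$ the form $q_V$ tends to that of $L_-\oplus L_+$. By Lemma \ref{seed} we can fix $\eps$ so that its $(N+1)$-th eigenvalue is positive.

The matrix $J_G(V)$ itself has the constant eigenvectors $(\kappa,\pm1)$. The linearized system thus splits into the scalar operators $-\gD_\Sp-g'-c\alpha$ with $c=2\eps$ and $c=0$. Their first eigenvalues, which have zonal eigenfunctions, are negative, because the angular derivatives of $\phi$ are sign changing solutions for $c=0$. Their second zonal eigenvalues are positive by Lemma \ref{seed} ii). So condition 1) of Proposition \ref{transfer} holds.

The resulting $F_j$ are Hamiltonian, with Hamiltonian $\beta_ju_1u_2+\chi_jr^{-2}\widetilde H$, and are cooperative with convex derivatives. For large $j$ they are fully coupled along $U_j$, since $U_j\to V$ in measure in $\Sigma$ and the off-diagonal entries of $J_G$ are positive near $V(\Sp)$. Every foliated Schwarz symmetric pair satisfies
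$$\int_\Sigma\big(u_1(x)-u_1(-x)\big)\big(u_2(x)-u_2(-x)\big)\,dx\ge0 .$$
This integral is negative for $V$, and hence for $U_j$ with $j$ large. So $U_j$ is not foliated Schwarz symmetric, and $\mu(U_j)=N$ by Theorem \ref{old}. \qed

\subsection{Proof of Theorem \ref{counter} b)}
Now $\Sp=\R/2\pi\mathbb Z$ and $z=\cos\theta$. Let $\pm\theta_0$ be the two points where $w=w_0$. For small $\tau>0$ consider
$$V(\theta)=\big(\phi(\theta+\tau),\,-\phi(\theta),\,\phi(\theta-\tau)\big).$$
The function $\zeta(s)=(4-s^{-1/2})/(2\sqrt2)$ satisfies $\zeta(\phi(\theta))=\cos\theta$. So $V$ determines $\cos\theta$ and $\cos(\theta+\tau)$ smoothly, and is an embedding. We first make $V$ a solution of a strictly admissible system. We then reduce the index to two by a coupling concentrated at $\pm\theta_0$.

\smallskip
\emph{Step 1: supporting planes.} For $\bar\theta=\pm\theta_0$ put
$$\rho_\pm=\frac{\phi'(\bar\theta\pm\tau)}{\phi'(\bar\theta)}>0,\qquad\ell_+=(1,\rho_+,0),\qquad\ell_-=(0,\rho_-,1).$$
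We claim that, for small $\tau$, each function $\ell_\pm\cdot V$ has a strict nondegenerate global extremum at its critical point $\bar\theta$. As $\tau\to0$, $\pm\tau^{-1}\ell_\pm\cdot V$ tends in $C^2$ to $\phi'-\rho\phi$, where $\rho=\phi''(\bar\theta)/\phi'(\bar\theta)$. So it suffices to prove the claim for this limit, and by evenness we may assume $\phi'(\bar\theta)>0$.

We have $|\phi'|=\phi\,h(\phi)$ with $h(s)=2(8\sqrt s-8s-1)^{1/2}$. This function is concave on $I$, and $h'(s_0)<0$ at $s_0=w_0^2$ because $w_0>\frac12$. Bounding $h$ by its tangent at $s_0$, and using $\rho=h(s_0)+s_0h'(s_0)$, we get
$$|\phi'|-\rho\phi\le(\phi'-\rho\phi)(\bar\theta)+h'(s_0)(\phi-s_0)^2 .$$
Since $\phi=s_0$ only at $\pm\bar\theta$, and $\phi'(-\bar\theta)<0<\phi'(\bar\theta)$, the claim follows.

We fix $\tau$ so small that, in addition, $\cos\tau>0$ and the forms of $-\frac{d^2}{d\theta^2}-g'(\phi(\theta\pm\tau))$ are coercive on the functions vanishing at $\theta_0$ and $-\theta_0$. This is possible by Lemma \ref{seed} ii).

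\smallskip
\emph{Step 2: a first system.} Extend $g$ and $\zeta$ from $I$ to smooth functions on $\R$ with $g''',\zeta',\zeta'''>0$ and $g'',\zeta''$ bounded. Let
$$P_0(v)=\sum_{i=1}^3\vartheta(v_i+v_1+v_2+v_3),\qquad\vartheta'(s)=\sqrt{1+s^2}.$$
The first derivatives of $P_0$ are positive and have positive definite Hessians. Since $P_0$ is symmetric in $v_1,v_3$, the function $P_0(V(\theta))$ is even in $\theta$, and so it is a smooth function of $\cos\theta$. It therefore equals $B(\phi(\theta))$ for some $B\in C_c^\infty(\R)$. Put
$$P(v)=\zeta(v_1)+\zeta(v_3)-2\cos\tau\,\zeta(-v_2)+\eps'\big(P_0(v)-B(-v_2)\big).$$
Then $P(V)\equiv0$, and for small $\eps'>0$ the first derivatives of $P$ are positive with positive definite Hessians. Hence, for $\eps>0$,
$$G^0(v)=\big(g(v_1),-g(-v_2),g(v_3)\big)+\eps P(v)\,(1,1,1)$$
is strictly admissible and $-V''=G^0(V)$. We fix $\eps$ so small that the corresponding form $q^0$ is coercive on $\{\Psi\in H^1(\Sp;\R^3):\Psi(\pm\theta_0)=0\}$.

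\smallskip
\emph{Step 3: the concentrated coupling.} Label the four pairs $(\bar\theta,\ell_\pm)$ of Step 1 as $(\theta_k,\ell_k)$, $k=1,\dots,4$. Let $c_k=(0,0,1)$ for the pairs with $\ell_+$, and $c_k=(1,0,0)$ for those with $\ell_-$. By Step 1 there are signs $\varsigma_k$ and $c>0$ such that $y_k(v)=\varsigma_k\,\ell_k\cdot(v-V(\theta_k))$ satisfies
\be\label{cap}
y_k(V(\theta))\le-c\,|\theta-\theta_k|^2\qquad\text{on }\Sp .
\ee
Choose $\Gamma\in C^\infty(\R)$ vanishing on $(-\infty,-1]$, with $\Gamma'$ convex, $\Gamma'>0$ on $(-1,\infty)$ and $\Gamma''$ bounded. For a constant $K>0$, to be fixed in Step 4, and small $\delta>0$ let
$$G^\delta(v)=G^0(v)+K\delta\sum_{k=1}^4\varsigma_k\,\Gamma\big(y_k(v)/\delta^2\big)\,c_k .$$
The added terms have Jacobians $K\delta^{-1}\Gamma'(y_k/\delta^2)\,c_k\ell_k^t$, whose entries are nonnegative and convex.

We now correct $V$. On two disjoint arcs $|\theta-\bar\theta|\le\varrho$, $\bar\theta=\pm\theta_0$, let $V+X$ solve $-(V+X)''=G^\delta(V+X)$ with $X(\bar\theta)=X'(\bar\theta)=0$. As long as $|X|\le\delta^2$, \eqref{cap} shows that the added terms are $O(\delta)$ and vanish unless $|\theta-\bar\theta|\le C\delta$. Gronwall's lemma then gives
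\be\label{gron}
|X'|\le C\delta^2,\qquad|X|\le C\delta^2|\theta-\bar\theta| ,
\ee
with $C$ independent of small $\delta$ and $\varrho$. Fix $\varrho<1/C$. Then $X$ exists, and satisfies \eqref{gron} and $|X|\le\delta^2$, on the whole arcs.

Let $\eta$ be a cut-off function supported in the interior of these arcs and equal to $1$ for $|\theta-\bar\theta|\le\varrho/2$. Put $V^\delta=V+\eta X$. Since $V^\delta\to V$ in $C^1$, it is an embedding for small $\delta$. The error $-(V^\delta)''-G^\delta(V^\delta)$ is supported where $\varrho/2\le|\theta-\bar\theta|\le\varrho$. In a fixed neighbourhood of that set the added terms vanish, so there the error and $V^\delta-V$ are $O(\delta^2)$ with all their derivatives. Using a tubular neighbourhood of $V(\Sp)$, we can write the error as $R^\delta(V^\delta)$, where $R^\delta:\R^3\to\R^3$ is smooth, has support in a fixed compact set, and satisfies $\|R^\delta\|_{C^3}=O(\delta^2)$.

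For small $\delta$ the map $G^0+R^\delta$ is strictly admissible. Hence so is $G=G^\delta+R^\delta$, and $-(V^\delta)''=G(V^\delta)$.

\smallskip
\emph{Step 4: the index.} Let $a_k=-\frac12(y_k\circ V)''(\theta_k)>0$. By \eqref{cap} and \eqref{gron}, the nonnegative function $\delta^{-1}\Gamma'(y_k(V^\delta)/\delta^2)$ is supported in $|\theta-\theta_k|\le C\delta$, and its integral tends to $\gamma_k=\int_\R\Gamma'(-a_ks^2)\,ds>0$. This limit does not depend on $K$. As $H^1(\Sp)\subset C^{1/2}(\Sp)$, the forms $q_{V^\delta}$ converge in norm, as $\delta\to0$, to
\be\label{limit}
q^0(\Psi)-K\,b_+(\Psi(\theta_0))-K\,b_-(\Psi(-\theta_0)).
\ee
Each of the quadratic forms $b_\pm$ on $\R^3$ is of the type
$$\gamma\,\xi_3(\xi_1+\rho_+\xi_2)+\gamma'\,\xi_1(\rho_-\xi_2+\xi_3),\qquad\gamma,\gamma',\rho_+,\rho_->0 .$$
Its matrix has zero diagonal and positive off-diagonal entries, hence zero trace and positive determinant. So $b_\pm$ is negative definite on a plane $\Pi_\pm$.

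The conditions $\Psi(\pm\theta_0)\in\Pi_\pm$ define a subspace of codimension two. On it \eqref{limit} is at least
$$q^0(\Psi)+c'K\big(|\Psi(\theta_0)|^2+|\Psi(-\theta_0)|^2\big),\qquad c'>0 .$$
The first eigenvalue of this last form is positive for large $K$. Otherwise a subsequence of normalized first eigenfunctions would converge, weakly in $H^1$ and uniformly, to some $\Psi\ne0$ with $\Psi(\pm\theta_0)=0$ and $q^0(\Psi)\le0$, contrary to Step 2. Fix such a $K$, and then $\delta$ small. The third eigenvalue of $q_{V^\delta}$ is then positive.

\smallskip
\emph{Step 5: conclusion.} Case 2) of Proposition \ref{transfer} gives solutions $U_j\to V^\delta$, with $\mu(U_j)\le2$, of systems satisfying i) and ii) of Theorem \ref{old}. Let $\mathcal C\subset O(2)$ be the compact set consisting of the reflections and of the rotations by angles in $[\frac\pi2,\frac{3\pi}2]$. Since $V^\delta$ is injective on $\Sp$, the norm $\|V^\delta\circ\sigma-V^\delta\|_{L^3(\Sigma)}$ has a positive minimum over $\sigma\in\mathcal C$. So for large $j$ no element of $\mathcal C$ leaves $U_j$ invariant. Every nontrivial subgroup of $O(2)$ meets $\mathcal C$, so $U_j$ has no symmetry. By Theorem \ref{old}, $\mu(U_j)=2$. \qed

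\section{\textbf{Some examples}}

Case b) of Theorem \ref{main} covers the weighted Lane--Emden systems
\be\label{LE}
\begin{cases}-\gD u_1=a(|x|)\,|u_2|^{p-1}u_2&\text{in }\gO\\
-\gD u_2=b(|x|)\,|u_1|^{q-1}u_1&\text{in }\gO\\
u_1=u_2=0&\text{on }\de\gO\end{cases}
\ee
with $p,q\ge2$ and $a,b\in C^1([0,\infty))$ positive for $r>0$. Both components of a nontrivial solution are nontrivial, so the system is fully coupled along it. Hence every solution with $\mu(U)\le N$, of any sign, is foliated Schwarz symmetric.

The next statement shows how restrictive the bound $N-1$ is when $J_F$ is not symmetric. It is proved in \cite[Theorem 1.3]{DGP} under the additional assumption of index one or of strict convexity.

\begin{proposition}\label{rigid}
In case a) of Theorem \ref{main}, a nonradial solution satisfies $(J-J^t)\,\de_\theta U=0$. If $m=2$, then $J$ is symmetric in $\gO$.
\end{proposition}

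\begin{proof}
Let $p$ be the axis and $e\perp p$. We use the notation of the proof of Theorem \ref{onesym}, where now $l=N-1$. If the first eigenvalue of $Q_{J^e}$ were negative, then $\cN_1,\dots,\cN_{N-1}$ would be nontrivial and $\Phi_1\in\cN_0$, giving $\mu(U)\ge N$. So $Q_{J^e}\ge0$. Since $Q_{J^e}(Z_p)=0$, the positive function $Z_p$ solves $-\gD Z_p=\frac12(J+J^t)Z_p$ as well as $-\gD Z_p=JZ_p$. Both claims follow.
\end{proof}

For example, take $a=b=1$ and $2\le p<q$ in \eqref{LE}. A nonradial solution with $\mu(U)\le N-1$ would satisfy $p|u_2|^{p-1}=q|u_1|^{q-1}$. Then $\nabla u_2=0$ on $\de\gO$ and $|\gD u_2|=|u_1|^q\le C|u_2|$. Extending $u_2$ by zero and using Proposition \ref{known} iii), we would get $U\equiv0$. So for these systems Theorem \ref{old} applies only to radial solutions, and $N$ is the lowest index that a nonradial solution can have.

Case c) of Theorem \ref{main} applies, for any number of equations, to the linearly coupled systems
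$$-\gD u_i=g_i(|x|,u_i)+\sum_{j\ne i}c_{ij}(|x|)\,u_j,\qquad c_{ij}=c_{ji}>0,$$
when each $\de_sg_i(r,s)$ is convex in $s$. This includes the Schr\"odinger nonlinearities $g_i=|s|^{p_i-1}s-\lambda_is$ with $p_i\ge2$.

Finally, the bound $N$ in b) and c) is optimal in every dimension, by the scalar example recalled in \cite{DGP2}. Let $\gO$ be a ball and let $\lambda$ be the $(N+2)$-th Dirichlet eigenvalue of $-\gD$. It has an eigenfunction $\varphi=x_1x_2\,\rho(|x|)$. The pair $(\varphi,\varphi)$ solves $-\gD u_1=\lambda u_2$, $-\gD u_2=\lambda u_1$, a system satisfying both (Gr) and (Ha). It has Morse index $N+1$ and is not foliated Schwarz symmetric.

\end{document}
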